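\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}

\def\ca{\circlearrowright}
\def\F{\mathcal{F}}

\begin{document}

\title{A Short Proof of the Saturation Dichotomy\\ for Ordered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bo\v skovi\'c and Keszegh proved that the saturation function of an ordered graph, and also that of a cyclically ordered graph, is bounded or linear. They use a different construction for each of the two orders.

We obtain both theorems from one short argument. Its main step is an induction that deletes the first vertex of every forbidden graph, and it applies to any finite family of forbidden graphs. We also give short proofs that, in both settings, each of the two behaviours occurs for infinitely many matchings.
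\end{abstract}

\section{Introduction}

How few edges can a graph have if it is maximal among the graphs that avoid a given subgraph? This is the saturation problem, first studied by Erd\H os, Hajnal and Moon \cite{ehm}. In several settings the answer is known to have only two possible orders of magnitude. The purpose of this note is to give a simple reason for this when the vertices carry a linear or a cyclic order.

\subsection{Saturation functions}

All graphs are finite and simple. An \emph{ordered graph} comes with a linear order on its vertices, and a \emph{cyclically ordered graph} with a cyclic one. A \emph{copy} of $G$ in $H$ is given by an injection $V(G)\to V(H)$ that respects the order and takes edges to edges. Forbidden graphs always have at least one edge, and they may have isolated vertices.

Let $\F$ be a non-empty family of forbidden graphs. A \emph{host} graph $H$ \emph{avoids} $\F$ if it contains no copy of a member of $\F$. It \emph{saturates} $\F$ if it avoids $\F$ but $H+e$ does not, for every missing edge $e$. The least number of edges in an $n$-vertex graph saturating $\F$ is denoted by $sat_<(n,\F)$ in the ordered case and by $sat_\ca(n,\F)$ in the cyclic case. We write $G$ in place of $\{G\}$. Any graph avoiding $\F$, such as an edgeless one, can be extended to a saturating graph by adding edges, so these functions are well defined.

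\subsection{A brief history}

The dichotomy between bounded and linear saturation functions is due to K\'aszonyi and Tuza \cite{kt} for unordered graphs and to Fulek and Keszegh \cite{fk} for $0$-$1$ matrices. Bo\v skovi\'c and Keszegh \cite{bk} proved it for ordered and for cyclically ordered graphs. Answering a question of P\'alv\"olgyi, they also found infinitely many graphs with bounded saturation function in both settings.

The larger part of the dichotomy proofs in \cite{bk} is the linear upper bound, which is proved twice. In the ordered case one picks an innermost edge, builds a host from the three gaps that this edge determines, and checks that the host is saturating. In the cyclic case one picks a shortest interval meeting every edge, builds a partial host, completes it greedily, and bounds the resulting degrees by a pigeonhole argument.

The upper bound also follows from a theorem of Pikhurko, by which a finite family of ordered $r$-uniform hypergraphs has saturation function $O(n^{r-1})$ (see \cite{pik,thesis}; we take the statement from \cite[Section 2]{os}). O'Neill and Spiro \cite{os} transferred this to cyclic orders by cutting the circle. Recently Bo\v skovi\'c and Keszegh \cite{oriented} gave a short version of Pikhurko's greedy method for acyclic oriented graphs. It runs a process until the first forbidden copy appears, bounds the position and the degree of the vertex where this happens, and then controls a greedy completion.

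\subsection{Our results}

We reprove the main result of \cite{bk} in full: for every forbidden graph, $sat_<$ and $sat_\ca$ are either $O(1)$ or $\Theta(n)$ (Theorem \ref{thm:main} and Corollary \ref{cor:cyclic}). The two constructions of \cite{bk} are replaced by the recursion
\[
sat_<(n,\F)\le sat_<(n-1,\F^-)+n-1,
\]
where $\F^-$ is obtained by deleting the first vertex of each member of $\F$. The recursion stops at a star, for which the bound is immediate. There is no edge or interval to select and no greedy process to analyse, and the cyclic theorem is a special case of the ordered one.

The ingredients have precedents. Deleting a vertex from the forbidden graph while adding a vertex of full degree to the host goes back to K\'aszonyi and Tuza \cite{kt}, and a recursion of this kind is proved in \cite{oriented} for oriented graphs with a unique source. Our point is that a linear order singles out the vertex to delete at every step and in all members of a family at once, so this one step gives the whole upper bound. The argument that separates bounded from at least linear growth is the one in \cite{bk}. The passage from a cyclic order to a family of linear orders is that of \cite{os}, and it is also noted in the discussion of \cite{bk}.

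Independently of the dichotomy, we give short proofs that there are infinitely many matchings with bounded saturation function (Theorems \ref{thm:linked} and \ref{thm:skolem}). Our families differ from those in \cite{bk}, where showing that the host avoids the forbidden graph takes a case analysis. Here the ordered host has only one edge that is long enough, and the cyclic host has too few non-isolated vertices.

Section \ref{sec:ordered} treats ordered graphs, Section \ref{sec:cyclic} treats cyclically ordered graphs, and Section \ref{sec:discussion} contains closing remarks. No proof relies on an outside result.

\section{Saturation of ordered graphs}\label{sec:ordered}

We picture the vertices from left to right and write $[k]=\{1,\dots,k\}$.

\begin{defi}
For an ordered graph $X$, let $X^-$ be $X$ without its first vertex, and let $X^+$ be $X$ with a new first vertex joined to all the others. For a family $\F$, let $\F^-=\{G^-:G\in\F\}$.
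\end{defi}

We begin with the dichotomy. The case of a one-element family gives Theorem 1 of \cite{bk}.

\begin{thm}\label{thm:main}
Let $\F$ be a non-empty family of ordered graphs, each with at least one edge and at most $k$ vertices. Then
\begin{enumerate}
\item[(i)] $sat_<(n,\F)\le (k-2)n$ for every $n$;
\item[(ii)] either $sat_<(n,\F)=O(1)$, or $sat_<(n,\F)\ge\frac12\lfloor n/k\rfloor$ for every $n$.
\end{enumerate}
In particular, $sat_<(n,\F)$ is $O(1)$ or $\Theta(n)$.
\end{thm}

\begin{proof}
(i) We use induction on $k$, and we may assume $n\ge1$. Suppose first that in some $G\in\F$ every edge contains the first vertex, as is always the case for $k=2$. In a graph avoiding $G$ no vertex has $k-1$ neighbors to its right, so there are at most $(k-2)n$ edges.

Otherwise every member of $\F^-$ has an edge. By induction, some graph $H$ with $n-1$ vertices and at most $(k-3)(n-1)$ edges saturates $\F^-$. For any ordered graph $X$ and any $G\in\F$,
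\begin{equation}\label{eq:key}
X^+\text{ contains }G\quad\Longleftrightarrow\quad X\text{ contains }G^-,
\end{equation}
since the new vertex of $X^+$ can only play the role of the first vertex of $G$, and it can always play that role. The graphs $H$ and $H^+$ have the same missing edges, so \eqref{eq:key}, applied to $H$ and to each $H+e$, shows that $H^+$ saturates $\F$. It has at most $(k-3)(n-1)+(n-1)\le(k-2)n$ edges.

(ii) If no graph saturating $\F$ has $k$ consecutive isolated vertices, then each such graph on $n$ vertices has at least $\lfloor n/k\rfloor$ non-isolated vertices, and the lower bound follows.

Otherwise let $H$ be a saturating graph with an interval of $k$ isolated vertices, and form $H'$ by inserting $m$ more isolated vertices into this interval. Deleting any $m$ vertices of the enlarged interval gives back $H$, so every set of at most $k$ vertices of $H'$ lies in an induced copy of $H$. Hence $H'$ avoids $\F$, and adding any missing edge creates a member of $\F$. As $m$ is arbitrary, $sat_<(n,\F)\le|E(H)|$ for all $n\ge|V(H)|$.
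\end{proof}

We turn to examples. The linear ones are those of \cite{bk}, and we repeat the argument for completeness. As there, a \emph{minedge} of an ordered or cyclically ordered graph is an edge whose endvertices are consecutive and have degree one.

\begin{claim}[\cite{bk}]\label{claim:linear}
In either setting, the saturation function of a graph without a minedge is at least $\frac12\lfloor n/2\rfloor$.
\end{claim}

\begin{proof}
An edge added between two consecutive isolated vertices can only play the role of a minedge. Thus a saturating graph has no such pair of vertices.
\end{proof}

For instance, for every $m\ge2$ the matching on $[2m]$ with edges $\{i,i+m\}$, $i\in[m]$, has no minedge in either setting.

\subsection{Saturation of linked matchings}

The \emph{length} of a pair of integers $\{a,b\}$ is $|a-b|$.

\begin{defi}
Let $A$ be an ordered graph and $k=|V(A)|+6$. The ordered graph $\Gamma(A)$ on $[k]$ consists of the edges $\{1,3\}$, $\{2,k-1\}$, $\{k-2,k\}$ and a copy of $A$ on $\{4,\dots,k-3\}$.
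\end{defi}

If $A$ consists of $m$ minedges side by side, then $\Gamma(A)$ is the linked matching called $\Gamma_{\{0,m,0\}}$ in \cite{bk}, where the case $m=1$ is shown to have bounded saturation function. The next theorem covers every $m\ge1$. We follow the witness method used in \cite{bk}, and the three roles given to the new edge are the same as there. The host and the reason why it avoids the forbidden graph are different.

\begin{thm}\label{thm:linked}
If $A$ has a minedge and no isolated vertex, then $sat_<(n,\Gamma(A))=O(1)$.
\end{thm}

\begin{proof}
Let $G=\Gamma(A)$ and let $\{j,j+1\}$ be a minedge of its copy of $A$. Note that $k\ge8$. The \emph{long edge} $\{2,k-1\}$ has length $k-3$, and every other edge of $G$ has length at most $k-4$.

The vertices of the host $H$ are the integers $-k,\dots,k$ and an interval $I$ of $n-2k-1$ isolated vertices placed between $0$ and $1$. Its edges are all pairs of these integers of length at most $k-4$ except $\{0,1\}$, together with the pair $e=\{2-j,k-1-j\}$ of length $k-3$.

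A copy of $G$ in $H$ cannot use $I$, and an increasing map into the integers does not shorten any edge. So the long edge must go to $e$, which forces $i\mapsto i-j$ for $2\le i\le k-1$. But then $\{j,j+1\}$ goes to the missing edge $\{0,1\}$. Thus $H$ avoids $G$.

Now add an edge $vw$ with $v\in I$. We find a copy of $G$ as follows.
\begin{itemize}
\item If $w\in I\cup\{0,1\}$, send $\{j,j+1\}$ to $\{v,w\}$ and every other vertex $i$ to $i-j$. The long edge goes to $e$.
\item If $w<0$, send $1,\dots,k$ to $w,0,v,1,2,\dots,k-3$. Then $\{1,3\}$ goes to the new edge and the long edge goes to $\{0,k-4\}$.
\item If $w>1$, send $1,\dots,k$ to $4-k,\dots,-1,0,v,1,w$. Then $\{k-2,k\}$ goes to the new edge and the long edge goes to $\{5-k,1\}$.
\end{itemize}
In each case the remaining edges keep their lengths and do not go to $\{0,1\}$, so they go to edges of $H$. Consequently, if we extend $H$ to a saturating graph, the vertices of $I$ stay isolated, and there are at most $\binom{2k+1}{2}$ edges.
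\end{proof}

\section{Saturation of cyclically ordered graphs}\label{sec:cyclic}

The cyclic dichotomy of \cite{bk} needs no further construction.

\begin{cor}\label{cor:cyclic}
For every cyclically ordered graph $C$ with at least one edge, $sat_\ca(n,C)$ is $O(1)$ or $\Theta(n)$.
\end{cor}

\begin{proof}
Let $\F$ consist of the ordered graphs obtained by reading the vertices of $C$ clockwise from each possible starting vertex. A graph on $[n]$ contains $C$ in the cyclic order exactly when it contains a member of $\F$ in the linear order. Hence $sat_\ca(n,C)=sat_<(n,\F)$, and Theorem \ref{thm:main} applies.
\end{proof}

Claim \ref{claim:linear} gives infinitely many matchings with linear saturation function. For the bounded case we use a clique together with isolated vertices, which is the usual host for an unordered graph with an isolated edge. It works in the cyclic setting when the forbidden matching has edges of all lengths.

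\begin{defi}
A \emph{Skolem matching} of order $m$ is a perfect matching on $[2m]$ whose edges have lengths $1,2,\dots,m$.
\end{defi}

Skolem \cite{skolem} showed that these exist exactly when $m\equiv0,1\pmod4$. We only need infinitely many, and a standard construction provides them. A single edge has order $1$. Given a Skolem matching of order $m$, append intervals $P,Q,P',Q'$ of sizes $m+1,m,m+1,m$, in this order. Match $P$ to $P'$ by nested edges, of lengths $m+1,m+3,\dots,3m+1$, and $Q$ to $Q'$ by nested edges, of lengths $m+2,m+4,\dots,3m$. The result is a Skolem matching of order $3m+1$.

\begin{thm}\label{thm:skolem}
If $C$ is a Skolem matching on $[k]$, regarded as a cyclically ordered graph, then $sat_\ca(n,C)\le\binom{k-1}{2}$ for all $n\ge k$.
\end{thm}

\begin{proof}
We read the vertices of $C$ modulo $k$. For each $d\in[k-1]$ some vertex $x$ is matched to $x+d$, since the two ends of the edge of length $\ell$ give $d=\ell$ and $d=k-\ell$.

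Let $H$ be the graph on $[n]$ that is complete on $[k-1]$ and has no other edges. It has fewer than $k$ non-isolated vertices, so it avoids $C$. Add a missing edge $vw$, where $v\ge k$. If $w\le k-1$, take a vertex $x$ matched to $x+w$, and send $x$ to $v$ and $x+i$ to $i$ for $i\in[k-1]$. If $w\ge k$, send the edge of length one to $vw$ and the other vertices, in their cyclic order, to $1,\dots,k-2$. Either way we get a copy of $C$, so $H$ saturates $C$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Unwinding the induction gives a host made of a few vertices of full degree followed by a sparse graph. The hosts in \cite{kt} and in the cyclic proof of \cite{bk} have this shape too. What we save is the verification, which is reduced to \eqref{eq:key} and is done once for both orders.

The induction also gives the best possible general bound. For $n\ge k-2$, the bound in Theorem \ref{thm:main}(i) can be replaced by
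\[
b(n,k)=(k-2)n-\binom{k-1}{2}.
\]
Indeed, in the first case of the proof the last $k-2$ vertices have at most $k-3,\dots,1,0$ neighbors to their right, and in the second case $b(n-1,k-1)+n-1=b(n,k)$. By \cite{ehm}, the saturation function of $K_k$ equals $b(n,k)$ for $n\ge k$. So in both settings the complete graph has the largest saturation function among the graphs on $k$ vertices.

We have not revisited the results of \cite{bk} on other particular classes of graphs or on semisaturation. That paper also asks whether $sat_\ca(n,G)=O(sat_<(n,G))$ for every ordered graph $G$. Theorem \ref{thm:linked} supplies many test cases, because its length argument does not exclude copies that wrap around the circle.

\begin{prob}
Is $sat_\ca(n,\Gamma(A))$ bounded for every ordered graph $A$ with a minedge and no isolated vertex?
\end{prob}

\end{document}
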